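# Model reduction of negative imaginary systems: near-optimal approximation and Hankel singular value bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much accuracy is lost when a stable negative imaginary system, not necessarily rational, must be approximated by a finite-dimensional system that is again negative imaginary. In the scalar case, every approximant of order $r$ can be replaced by a negative imaginary one of order $Cr$ whose $H^\infty$ error is at most $C$ times larger, where $C$ is an absolute constant. In the multivariable case the same holds with an extra power of $\log r$ in the order. We also prove an explicit counterpart of the error bound for balanced truncation: an $m\times m$ negative imaginary system has a negative imaginary model of order at most $8r+2m$, with the same DC gain, whose error is at most $26$ times the sum of the Hankel singular values after the $r$-th. An example shows that increasing the order by a constant factor is unavoidable. The results hold in continuous and in discrete time.

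## 1 Introduction

Negative imaginary (NI) systems were introduced in [15] to describe flexible structures with colocated force actuators and position sensors. Stability of a positive feedback loop of such systems reduces, under mild conditions, to a test on their DC gains [15, 18]. The underlying physical models have very large or infinite order. Accordingly, Ferrante, Lanzon and Ntogramatzidis [7], building on [8], developed the theory for transfer functions that need not be rational. State-space design and implementation, however, require rational models of modest order. One therefore wants to know how many states are needed to approximate an NI system without losing the NI property.

Without the NI constraint the answer is classical. In particular, balanced truncation to order $r$ has $H^\infty$ error at most $2\sum_{k>r}\sigma_k$, where $\sigma_k$ are the Hankel singular values [10, 11]. The versions of balanced truncation that preserve mechanical structure [17, 19] come with no such bound. Passivity-based methods bound the error through other quantities, such as positive real characteristic values in the gap metric [6, 12], or the error in a spectral factor [4]. Optimization methods have been proposed for reducing NI systems [21] and for enforcing the positive real or NI property [5, 16]. To our knowledge, none of these works bounds the attainable NI error by the best unconstrained error, or by the Hankel singular values of the system.

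For positive real functions the question is easy: an approximant with error $\epsilon$ becomes positive real when $\epsilon I$ is added. Nothing plays this role for NI functions. An NI function whose imaginary part is below $-\epsilon$ on $r$ octaves has norm at least a constant times $r\epsilon$, by formula (3) below. A repair made in one octave must therefore be paid for by removing dissipation nearby, and the system may have almost none to remove.

We overcome this difficulty and obtain the following results.

1. For scalar systems, the best NI approximant of order $Cr$ is within a factor $C$ of the best unconstrained approximant of order $r$ (Theorem 1). The factor in the order cannot be less than $3/2$ (Example 2.1).
2. For $m\times m$ systems, order $8r+2m$ suffices for the error $26\sum_{k>r}\sigma_k$, with the DC gain matched exactly (Theorem 2).
3. For $m\times m$ systems, order $C_m r\log^c(r+2)$ suffices to come within an absolute factor of the best unconstrained error of order $r$ (Theorem 3).

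No constant depends on damping ratios, on the spread of the natural frequencies, or on the order of the original system. Section 3 gives the discrete-time statements. Two ideas are adapted from elsewhere: analytic cut-off functions, as used in the interpolation of Hardy spaces [14], and the counting of contact points in Chebyshev systems [13].

**Notation.** $H^\infty$ is the space of bounded analytic functions on $\operatorname{Re}s>0$. A function is *real* if it is real for $s>0$. A *stable rational* function is a real rational element of $H^\infty$, and its *order* is its McMillan degree. Matrices carry the operator norm. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $\asymp$ denotes equivalence up to such constants. The constants in $C_m$ and $O_m(\cdot)$ depend only on $m$. Functions of $\omega>0$ are also regarded as functions of $t=\log\omega$. Lengths, distances and derivatives on the frequency axis refer to $t$.

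## 2 The Continuous-Time Case

We use the definition of [7, 8].

**Definition 1.** A real $m\times m$ function $G$, analytic in $\operatorname{Re}s>0$, is *negative imaginary* if $i[G(s)-G(s)^*]$ is positive semidefinite for $\operatorname{Im}s>0$, zero for $\operatorname{Im}s=0$, and negative semidefinite for $\operatorname{Im}s<0$.

Such a function is symmetric.

**Assumption 2.1.** All NI functions in this section belong to $H^\infty$.

The *loss* of a real symmetric $E\in H^\infty$ is
$$u_E(\omega)=-\operatorname{Im}E(i\omega),\qquad \omega>0 .$$
By the Poisson formula in the first quadrant, $E$ is NI if and only if $u_E\ge0$ almost everywhere. If $E$ is stable rational, $u_E$ extends to an odd rational function of $\omega$ that vanishes at $0$ and $\infty$.

**Definition 2.** Let $e_r(G)$ be the infimum of $\|G-R\|_\infty$ over stable rational $R$ of order at most $r$. Let $e_r^{\rm NI}(G)$ be the same infimum over those $R$ that are NI.

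### 2.1 Preliminary Results

The loss of $a/(s+a)$ is
$$\lambda_a(\omega)=\frac{a\omega}{a^2+\omega^2}=\frac1{2\cosh(t-\log a)} .$$
For real scalar $X\in H^\infty$ and $a>0$, the Poisson formula reads
$$X(a)=P_a(\operatorname{Re}X),\qquad P_ax:=\frac2\pi\int\lambda_a\,x\,dt. \tag{1}$$
If $\mathcal A$ is a finite set of integer powers of $2$ and $w=\sum_{a\in\mathcal A}\lambda_a$, then for every interval $I$
$$w\le C,\qquad |w'|\le w,\qquad \int\Big|1_I\,w-\sum_{a\in\mathcal A\cap I}\lambda_a\Big|\,dt\le C. \tag{2}$$

For bounded $u$ define
$$\mathcal Hu(\tau)=\frac2\pi\,{\rm p.v.}\!\int\frac{u(t)\,dt}{\sinh 2(t-\tau)},$$
$$\|u\|_*=\|u\|_\infty+\|\mathcal Hu\|_\infty,\qquad \|u\|_{**}=\|u\|_*+\sup_I\Big\|\int_Iu\,dt\Big\|,$$
where $I$ ranges over bounded intervals.

**Lemma 1.**

(i) A real symmetric $u$ is the loss of a real symmetric $E\in H^\infty$ if and only if $\|u\|_{**}<\infty$. In that case $\|E-E(1)\|_\infty\asymp\|u\|_{**}$.

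(ii) A real scalar $x$ equals $\operatorname{Re}X(i\omega)$ for a real $X\in H^\infty$ if and only if $\|x\|_*<\infty$. In that case $\|X\|_\infty\asymp\|x\|_*$.

(iii) Let $|\chi|\le1$ and $|\chi'|\le1/\ell$. Suppose that $\ell=1$, or that $\chi$ is supported in an interval of length $\ell\le1$. Then $\|\chi u\|_*\le C\|u\|_*$.

*Proof.* The Schwarz integral for the odd boundary values of $\operatorname{Im}E$ is
$$E(s)-E(b)=\frac2\pi\int u\,\Big[\frac{\omega^2}{\omega^2+s^2}-\frac{\omega^2}{\omega^2+b^2}\Big]dt,\qquad b>0. \tag{3}$$
For $0<a<b$ it gives $E(a)-E(b)=\frac2\pi\int_{\log a}^{\log b}u\,dt+O(\|u\|_\infty)$. Taking $b=e^\tau$ and $s\to ie^\tau$ gives $\operatorname{Re}E(ie^\tau)-E(e^\tau)=\mathcal Hu(\tau)$ almost everywhere. An analytic function with bounded imaginary part and bounded boundary values lies in $H^\infty$, so (i) follows.

For even boundary values the conjugation kernel is $\pm1/(\pi\sinh t)$. Up to sign, it differs from the kernel of $\mathcal H$ by an integrable function. This gives (ii).

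Finally, up to $O(\|u\|_\infty)$, the value $\mathcal H(\chi u)(\tau)$ is $\chi(\tau)$ times the part of the integral $\mathcal Hu(\tau)$ over $|t-\tau|<\ell$. Cotlar's inequality [20] bounds all such truncated integrals by $C\|u\|_*$. ∎

We use Schottky's theorem in the following form [2]. If $g$ is analytic in the unit disc and omits two given finite values, then for $|z|\le1/2$
$$\log^+|g(z)|\le C\,(1+\log^+|g(0)|), \tag{4}$$
where $C$ depends only on the omitted values.

**Lemma 2.** Let $g$ be analytic in $\alpha<|\omega|<\beta$, omit two given finite values, and satisfy $|g|\le1$ on $(\alpha,\beta)$. Let $g_0$ be its constant Laurent coefficient. Then, for $e\alpha\le|\omega|\le\beta/e$,
$$|g-g_0|+\Big|\omega\frac{dg}{d\omega}\Big|\le C\Big(\frac\alpha{|\omega|}+\frac{|\omega|}\beta\Big).$$
The cases $\alpha=0$ and $\beta=\infty$ are allowed.

*Proof.* Apply (4) along a chain of boundedly many discs around each circle $|\omega|=\rho\in[2\alpha,\beta/2]$, starting at the point $\rho$. This gives $|g|\le C$ on these circles. Cauchy's estimates for the Laurent coefficients give the claim. ∎

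### 2.2 Positive Real Functions

We first construct rational cut-off functions.

**Lemma 3.** Let $\Omega\subset(0,\infty)$ be a union of $n$ disjoint intervals. There is a stable rational positive real function $W_\Omega$, of order at most $2n$, such that $\operatorname{Re}W_\Omega(i\omega)\ge1/2$ on $\Omega$ and $W_\Omega(a)\le2P_a1_\Omega$ for all $a>0$.

*Proof.* For one interval $(\alpha,\beta)$ take
$$\frac{(\beta-\alpha)s}{s^2+(\beta-\alpha)s+\alpha\beta},$$
or its limit if $\beta=\infty$. Its real part is at least $1/2$ on the interval, since there $|\omega^2-\alpha\beta|\le(\beta-\alpha)\omega$. With $x=(\beta-\alpha)a/(a^2+\alpha\beta)$, its value at $a$ is $x/(1+x)\le\arctan x=\frac\pi2P_a1_{(\alpha,\beta)}$. Now sum over the intervals. ∎

The even rational function $\varphi_\Omega=\operatorname{Re}W_\Omega/(1+\operatorname{Re}W_\Omega)$ of $\omega$ therefore satisfies
$$0\le\varphi_\Omega\le1,\qquad \varphi_\Omega\ge\tfrac13\ \text{ on }\Omega,\qquad P_a\varphi_\Omega\le2P_a1_\Omega. \tag{5}$$

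The next lemma is the core of the scalar case. Without its last inequality, the constant $\hat X=\|X\|_\infty$ would do. That inequality will prevent errors from accumulating across octaves.

**Lemma 4.** Let $q$ be an even real rational function of $\omega$, of degree at most $n$ and bounded on the real line. Let $X\in H^\infty$ be real and scalar, with $q+\operatorname{Re}X(i\omega)\ge0$ almost everywhere. Then there is a stable rational $\hat X$ of order at most $Cn$ such that
$$\|\hat X\|_\infty\le C\|X\|_\infty,\qquad q+\operatorname{Re}\hat X(i\omega)\ge0,\qquad \hat X(a)\le X(a)\quad\text{for all }a>0 .$$

*Proof.* We may assume $\|X\|_\infty=1$. Put $p=q+2$ and $A=2-\operatorname{Re}X$, so that $1\le A\le3$ and $A\le p$. Define
$$\Omega=\{p>20\},\qquad b=\Big(\frac1p+\frac{\varphi_\Omega}{20}\Big)^{-1},\qquad g=b-A.$$
Then $b\le p$ and $1/2\le b\le60$. On $\Omega$ we have $b\ge10$, and hence $g\ge7$. Everywhere $b\ge A/(1+A\varphi_\Omega/20)$, and hence $g\ge-9\varphi_\Omega/20$. By (5), the negative and positive parts of $g$ satisfy $P_ag_-\le P_a1_\Omega\le\frac17P_ag_+$. Thus
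$$P_a|g|\le2P_ag .$$

Let $D$ be the stable rational function with $\operatorname{Re}D(i\omega)=b$, and set $\Delta=D-2+X$. Then $\operatorname{Re}\Delta=g$, and $\Delta(a)=P_ag$ is real. Apply the $L^4$ inequality of M. Riesz for conjugate functions [9], after mapping $a$ to the centre of the disc. Since $|g|\le60$, we obtain
$$P_a|\Delta|^4\le C P_ag^4\le C\Delta(a). \tag{6}$$

The function $2-D$ has all the required properties except the norm bound. To enforce that bound, let $M\ge6$ and $\Omega'=\{\omega:|D(i\omega)|>M\}$. Let $W$ be the stable rational positive real function with $\operatorname{Re}W=|D|^2\varphi_{\Omega'}$ on the axis. On $\Omega'$ we have $|D|\le2|\Delta|$. Hence (5) and (6) give
$$W(a)\le3P_a\big(|D|^21_{\Omega'}\big)\le48M^{-2}P_a|\Delta|^4\le\Delta(a)$$
for all $a>0$, once $M$ is a sufficiently large absolute constant. Set
$$\hat X=2-\frac{D^2}{D+W}=2-D+\frac{DW}{D+W}.$$

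Since $\operatorname{Re}(D+W)\ge1/2$, the function $\hat X$ is stable. On the axis, $|D^2/(D+W)|$ is at most $2M^2$ outside $\Omega'$ and at most $3$ on $\Omega'$. The parallel sum $DW/(D+W)$ is positive real, so $q+\operatorname{Re}\hat X\ge p-b\ge0$. Moreover,
$$\hat X(a)\le2-D(a)+W(a)=X(a)-\Delta(a)+W(a)\le X(a).$$
The sets $\Omega$ and $\Omega'$ have $O(n)$ endpoints, and each step multiplies degrees by at most an absolute constant. ∎

### 2.3 Scalar Negative Imaginary Functions

**Theorem 1.** There is an absolute constant $C$ such that every scalar NI function $G\in H^\infty$ satisfies
$$e^{\rm NI}_{Cr}(G)\le C\,e_r(G)\qquad\text{for all } r\ge1.$$

*Proof.* Let $R$ be stable rational of order at most $r$. We may assume that $R$ is not constant and, by scaling, that $\|G-R\|_\infty=1$. Put $f=u_R$ and $u=u_{G-R}$. Then
$$f+u\ge0,\qquad f\ge-1,\qquad \|u\|_{**}\le C .$$

*Step 1: the relevant octaves.* Let $K>1$ be an absolute constant to be chosen. Let $\mathcal Z$ be the set of moduli of the at most $6r$ complex points at which $f$ equals $K$, $-K$ or $\infty$. Let $\mathcal A$ consist of the powers of $2$ within a factor $2$ of a point of $\mathcal Z$, and put $w=\sum_{a\in\mathcal A}\lambda_a$.

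Call a component $(\alpha,\beta)$ of $(0,\infty)\setminus\mathcal Z$ a *gap* if its length is at least $5$. On a gap, either $|f|<K$ throughout (a *low* gap) or $f>K$ throughout (a *high* gap). The two infinite gaps are low.

Let $\chi$ vanish outside the gaps and within distance $1$ of $\mathcal Z$. Let it equal $1$ at points of gaps at distance at least $2$ from $\mathcal Z$, and be linear in between. Then $w\ge c$ wherever $\chi<1$. On the part of a low gap where $\chi>0$, Lemma 2 applied to the odd function $f/K$ gives
$$|f|+|f'|\le CK(\alpha/\omega+\omega/\beta)\le CKw. \tag{7}$$

*Step 2: reduction to Lemma 4.* Put $\tilde u=(1-\chi)u+\chi u_0$, where $u_0=-f$ on low gaps and $u_0=-Kw/\|w\|_\infty$ on high gaps. Then $f+\tilde u\ge0$.

On a low gap, $\tilde u\le u$. On a high gap, $\chi$ is an average of indicator functions of intervals, so the integral of $\chi u$ over any subinterval has modulus at most $C$. The integral of $\chi u_0$ over the whole high gap is at most $-cK$. These constants do not depend on $K$. Fix $K$ so large that $\tilde u-u$ has nonpositive integral over every high gap. An interval meets at most two gaps without containing them, so
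$$\int_I\tilde u\,dt\le C\quad\text{for every bounded interval }I. \tag{8}$$

By (2) and (7), the functions $(1-\chi)/w$ and $\chi u_0/w$ are bounded and Lipschitz, with absolute constants. Lemma 1(iii) gives $\|\tilde u/w\|_*\le C$. By Lemma 1(ii), $\tilde u=w\operatorname{Re}X$ for a real $X$ with $\|X\|_\infty\le C$.

The function $q=f/w$ is even and rational, of degree at most $Cr$. It is bounded, because the only real zeros of $w$ are simple zeros at $0$ and $\infty$. Also $q+\operatorname{Re}X\ge0$. Let $\hat X$ be given by Lemma 4. By (1), (2) and (8), for every bounded interval $I$,
$$\sum_{a\in\mathcal A\cap I}\hat X(a)\le\sum_{a\in\mathcal A\cap I}X(a)\le\frac2\pi\int_I\tilde u\,dt+C\le C. \tag{9}$$

*Step 3: restoring the missing dissipation.* List $\mathcal A$ as $a_1<a_2<\cdots$. Define
$$y_0=0,\qquad y_j=\max\{y_{j-1}+\hat X(a_j),0\},\qquad c_j=y_j-y_{j-1}-\hat X(a_j).$$
Each $y_j$ is zero or a sum of consecutive values $\hat X(a_i)$. By (9), $0\le y_j\le C$, and consequently $0\le c_j\le C$. Put
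$$\hat u=w\operatorname{Re}\hat X+\sum_jc_j\lambda_{a_j}.$$
Then $f+\hat u\ge0$, and $\|\hat u\|_*\le C$ by Lemma 1. Sums of $\hat X(a_j)+c_j$ over consecutive indices telescope and are bounded. Hence (1) and (2) give $\|\hat u\|_{**}\le C$.

The function $\hat u$ is odd, rational, bounded and of degree at most $Cr$. By partial fractions, it is the loss of a stable rational $\hat E$ of order at most $Cr$ with $\hat E(1)=0$. Lemma 1(i) gives $\|\hat E\|_\infty\le C$. Thus $R+\hat E$ is the required NI approximant. ∎

**Remark 1.** The approximant is computed from $R$ and an upper bound for $\|G-R\|_\infty$. The function $G$ itself is needed only to prove that the construction succeeds.

The following example shows that the order must be allowed to grow.

**Example 2.1.** For small $\tau>0$ let
$$G_\tau(s)=\frac{1-\tau s}{(s+1)^2}+\frac{\tau}{s+\tau^{-1/2}} .$$
Its loss is
$$\frac{\omega(2+\tau-\tau\omega^2)}{(1+\omega^2)^2}+\frac{\tau\omega}{\tau^{-1}+\omega^2}\ge0 ,$$
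so $G_\tau$ is NI. Dropping the last term of $G_\tau$ shows that $e_2(G_\tau)\le\tau^{3/2}$.

Near $(s+1)^{-2}$, the coefficients of a function $R$ of order at most two depend smoothly on its first five Taylor coefficients at $s=1$. Hence $\lim_{s\to\infty}s[R(s)-R(\infty)]$ is a Lipschitz function of $R$ there, in the $H^\infty$ norm. This limit is nonnegative if $R$ is NI, and it equals $-\tau$ for the first term of $G_\tau$. Therefore $e_2^{\rm NI}(G_\tau)\ge c_0\tau$ for some $c_0>0$.

Now let $G(s)=\sum_{j=1}^kG_\tau(s/\Lambda^j)$, so that $e_{2k}(G)\le k\tau^{3/2}$. Suppose that for arbitrarily large $\Lambda$ there is an NI function $\hat G$ of order less than $3k$ within $c_0\tau/2$ of $G$. Along a subsequence, each $\hat G(\Lambda^js)$ converges to a stable rational NI function, within $c_0\tau/2$ of $G_\tau$ plus a constant. A pole of $\hat G$ contributes to at most one of these $k$ limits. So some limit has order at most two, a contradiction.

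Thus $e^{\rm NI}_{3k-1}(G)/e_{2k}(G)$ is unbounded over NI functions $G$, for every $k$.

### 2.4 A Bound in Terms of Hankel Singular Values

We now allow $m\times m$ functions. The next lemma describes the cheapest way to make a rational function NI by adding first-order lags.

**Lemma 5.** Let $R$ be symmetric and stable rational of order at most $n$, and let $\delta>0$. There is a function
$$N(s)=\sum_k\frac{a_k}{s+a_k}M_k,\qquad a_k>0,\quad M_k\ge0,$$
of order at most $n+2m$, such that $R+N$ is NI. Moreover, there are frequencies $\omega_j>0$ and real matrices $W_j\ge0$ such that $\sum_j\operatorname{rank}W_j\le n+m$ and
$$\sum_j\lambda_a(\omega_j)W_j\le I\ \text{ for all } a>0,\qquad \operatorname{tr}N(0)\le\delta-\sum_j\operatorname{tr}\big(W_ju_R(\omega_j)\big). \tag{10}$$
In particular, if $u_R\ge-\gamma I$ with $\gamma\ge0$, then $\|N\|_\infty\le2(n+m)\gamma+\delta$.

*Proof.* Put $x=\omega^2$. If $(A_R,B_R,C_R,D_R)$ is a minimal realization of $R$, then $u_R/\omega=C_R(xI+A_R^2)^{-1}B_R$. Choose $T>1$, $\eta>0$, and $b>T$ such that $-b^2$ is not a pole of this function. Set $f=u_R-\eta\lambda_bI$.

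Among real positive semidefinite matrix measures $\mu$ on $[1/T,T]$, minimize the trace of the total mass subject to
$$\Phi:=\frac{f+\int\lambda_a\,d\mu(a)}{\lambda_1}\ge0\qquad\text{for } x\in[0,\infty].$$
The function $\Phi$ is continuous on this compact interval. The problem is strictly feasible, and the minimum is attained by weak compactness. Lagrange duality gives a positive semidefinite matrix measure $Y$ on $[0,\infty]$ such that
$$\Psi(a):=I-\int\frac{\lambda_a}{\lambda_1}\,dY\ge0\ \text{ on }[1/T,T],\qquad \int\operatorname{tr}(\Phi\,dY)=\int\operatorname{tr}(\Psi\,d\mu)=0 ,$$
and such that the minimum equals $-\int\operatorname{tr}(f\lambda_1^{-1}dY)$.

As a function of $x$, $\Phi$ is meromorphic off $[-T^2,-T^{-2}]$ and analytic near $[0,\infty]$. Its residue at $-b^2$ is nonsingular. Hence $\det\Phi\not\equiv0$, and $Y$ has finitely many atoms $Y_j$. It follows that $\Psi$ is rational. Since $\Psi(a)\ge I$ for $a<0$, also $\det\Psi\not\equiv0$, so $\mu$ has finitely many atoms $M_k$. These define $N$, and $R+N$ is NI.

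Let $\kappa=\sum_k\operatorname{rank}M_k$. Let $\nu$ be the sum of the ranks of the $Y_j$, with the atoms in $(0,\infty)$ counted twice. If a positive semidefinite analytic matrix function has nullity $k$ at an interior point, its determinant vanishes there to order at least $2k$. At an endpoint the order is at least $k$.

The function $\Phi/(1+x)$ has McMillan degree at most $n+m+\kappa$ in $x$. Its determinant has at least $\nu+m$ zeros, including those at infinity. Thus $\nu\le n+\kappa$.

The function $\Psi$ has McMillan degree at most $\nu$ in $a$. Its determinant has at least $2\kappa-2m$ zeros, since each of the two endpoint atoms has rank at most $m$. Thus $2\kappa-2m\le\nu$. The two inequalities give
$$\kappa\le n+2m,\qquad \nu\le2n+2m .$$

Keep the atoms of $Y$ at frequencies $\omega_j\in[1/T,T]$, and put $W_j=Y_j/\lambda_1(\omega_j)$. Their ranks sum to at most $\nu/2$. The first inequality in (10) holds for $a\in[1/T,T]$, and then for all $a>0$ by monotonicity of $\lambda_a(\omega_j)$ outside this interval.

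The discarded atoms sum to at most $4I/T$, because $\Psi(T)\ge0$ and $\Psi(1/T)\ge0$. Also $\sum_jY_j\le I$, and $u_R/\lambda_1$ is bounded. Taking first $T$ large and then $\eta$ small gives the second inequality in (10). The last assertion follows since $W_j\le2I$, as one sees by taking $a=\omega_j$. ∎

Let $\sigma_1(E)\ge\sigma_2(E)\ge\cdots$ be the singular values of the Hankel operator $\Gamma_E$, and let $\|E\|_{\rm nuc}$ be their sum. For real $E$ with $\|E\|_{\rm nuc}<\infty$ we use three classical facts [1, 10, 11].

- $E$ is a limit of stable rational functions in $\|\cdot\|_{\rm nuc}$.
- $E$ is continuous on the extended axis and $\|E-E(\infty)\|_\infty\le2\|E\|_{\rm nuc}$. Substituting $1/s$ for $s$ gives the same bound for $E-E(0)$.
- The infimum of $\|\Gamma_{E-R}\|$ over stable rational $R$ of order at most $r$ is $\sigma_{r+1}(E)$.

**Theorem 2.** Let $G$ be an $m\times m$ NI function with $\|G\|_{\rm nuc}<\infty$, and let $r\ge1$. There is a stable rational NI function $\hat G$ of order at most $8r+2m$ such that $\hat G(0)=G(0)$ and
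$$\|G-\hat G\|_\infty\le26\sum_{k>r}\sigma_k(G).$$
If $m=1$, order $4r+2$ suffices.

*Proof.* Write $\sigma_k=\sigma_k(G)$ and $S=\sum_{k>r}\sigma_k$. If $S=0$, take $\hat G=G$. Otherwise choose $R_0$ of order at most $2r$ with $\|\Gamma_{G-R_0}\|\le\sigma_{2r+1}+\delta$. For $k>4r$ we have $\sigma_k(G-R_0)\le\sigma_{k-2r}$. Therefore
$$\|G-R_0\|_{\rm nuc}\le4r(\sigma_{2r+1}+\delta)+\sum_{k>2r}\sigma_k\le4S+4r\delta .$$
Let $R=(R_0+R_0^\top)/2$ and $E=G-R$. The same bound holds for $\|E\|_{\rm nuc}$. The order of $R$ is at most $4r$, or $2r$ if $m=1$.

Apply Lemma 5 to $R$. Since $-u_R\le u_E$,
$$\operatorname{tr}N(0)\le\delta+\sum_j\operatorname{tr}\big(W_ju_E(\omega_j)\big)=\delta+\operatorname{tr}(\Gamma_E\mathcal K).$$
Here $\mathcal K$ is the Hankel operator on $L^2(0,\infty)$ with kernel $k(x+y)$, where $k(x)=\sum_jW_j\sin(\omega_jx)/x$. For rational $E$ with impulse response $h$, the last equality follows from $u_E(\omega)=\int_0^\infty h(x)\sin\omega x\,dx$. It extends to the general case by density.

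The norm of $\mathcal K$ is at most the supremum of the Fourier transform of any extension of $k$ to negative arguments. One such transform is
$$\pi\sum_jW_j\Big(1_{|\xi|<\omega_j}-\frac{\omega_j}{\omega_j-i\xi}\Big).$$
The bracket has modulus $\min(|\xi|,\omega_j)/\sqrt{\xi^2+\omega_j^2}\le\sqrt2\,\lambda_{|\xi|}(\omega_j)$. Since $W_j\ge0$, (10) gives $\|\mathcal K\|\le\pi\sqrt2$.

Set $\hat G=R+N+E(0)-N(0)$. This function is NI and has the stated order and DC gain. Furthermore,
$$\|G-\hat G\|_\infty\le\|E-E(0)\|_\infty+\operatorname{tr}N(0)\le(2+\pi\sqrt2)(4S+4r\delta)+\delta .$$
Since $4(2+\pi\sqrt2)<26$, it remains to take $\delta$ small. ∎

**Remark 2.** If $G$ is a controller, the reduced controller keeps the NI stability guarantee. By [15, Theorem 5], $\hat G$ stabilizes in positive feedback every strictly proper, rational, weakly strictly NI plant $P$ for which the eigenvalues of $G(0)P(0)$ are less than $1$.

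### 2.5 Multivariable Negative Imaginary Functions

Lemma 4 uses the total ordering of the real numbers. For matrices we write the loss as a square and translate only the rapidly varying part of its factor. This smooths the loss, keeps it positive, and does not increase its integral.

In this subsection $r$ is larger than a constant depending on $m$, and
$$\epsilon=r^{-3},\qquad \eta=(\log r)^{-5}.$$
Let $J_0=[-\frac12,\frac12]$. For an interval $J$, $3J$ denotes the concentric interval of triple length. A *cut-off* is a nonnegative, compactly supported function whose $j$-th derivative is bounded by $C^{j+1}j!^2$ for all $j\ge0$. Fix a cut-off $\phi$ supported in $J_0$ with integral $1$, and put
$$\tau_hg(t)=g(t+h),\qquad Tg=\int\tau_hg\;\phi(h/\eta)\,\frac{dh}\eta .$$

**Lemma 6.** Let $F$ be an invertible $m\times m$ function, analytic in $|t|<5$ and real for real $t$, with $\|F(t)F(t')^{-1}\|\le C_m$ throughout this disc. Suppose that $p=FF^\top$ satisfies $I/2\le p\le I/\epsilon$ for real $t$. Let $A$ be measurable and real symmetric, with $0\le A\le p$ and $A\le3I$. Let $\psi$ be a cut-off supported in $J_0$. Then there is a real symmetric $A_1$, supported in $3J_0$, such that

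(i) $A_1\le\psi^2p+C_m\epsilon I$ and $\int A_1\,dt=\int\psi^2A\,dt$;

(ii) $\|A_1-T(\psi^2A)\|_\infty\le C_m(\log r)^{-2}$;

(iii) $\|A_1^{(j)}\|_\infty\le r^C(C/\eta)^jj!^2$ for all $j\ge0$.

*Proof.* Let $B=F^{-1}AF^{-\top}$, so that $0\le B\le I$. Put
$$V=F(I-B)^{1/2},\qquad Z=F-V,\qquad Y=ZF^\top .$$
Then $VV^\top=p-A$ and $A=2Y-ZZ^\top$. Since $0\le I-(I-B)^{1/2}\le B$, we have $0\le Y\le A$. Thus $Z=YF^{-\top}$ is bounded by $C$, and
$$Z(t')F(t)^\top=Y(t')\big(F(t)F(t')^{-1}\big)^\top=Y(t')+O_m(|t-t'|)\qquad(t,t'\in3J_0). \tag{11}$$

Let $q=\log^3r$. Let $\Sigma$ be the Fourier multiplier with symbol $\theta(\xi/q)$, where $\theta$ is a fixed smooth even function with $1_{[-1,1]}\le\theta\le1_{[-2,2]}$. For $|h|\le\eta$ define
$$U_h=\Sigma+\tau_h(1-\Sigma).$$
This operator has three properties.

- It is a contraction on $L^2$, since its symbol is a convex combination of $1$ and $e^{ih\xi}$.
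- The difference $U_h-\tau_h=(1-\tau_h)\Sigma$ is convolution with a kernel of $L^1$ norm at most $Cq\eta$.
- $\|U_h(\psi F)-\psi F\|_\infty\le\epsilon^2$, since the Fourier transform of $\psi F$ is bounded by $C_m\epsilon^{-1/2}e^{-c\sqrt{|\xi|}}$.

Take a cut-off $\rho\le1$ that equals $1$ on $[-1,1]$ and is supported in $3J_0$. Set
$$Z_h=\rho\,U_h(\psi Z),\qquad V_h=\psi F-Z_h .$$
By the third property, $V_h=\rho\,U_h(\psi V)+O(\epsilon^2)$. Applying the first property to $x^\top\psi V$, for each real vector $x$, gives
$$\int V_hV_h^\top dt\le\int\psi^2(p-A)\,dt+C_m\epsilon I. \tag{12}$$
By the second property and (11), on $3J_0$ we have $Z_h=\tau_h(\psi Z)+O_m(q\eta)$ and $Z_hF^\top=\tau_h(\psi Y)+O_m(q\eta)$. Expanding the product gives
$$\psi^2p-V_hV_h^\top=\tau_h(\psi^2A)+O_m(q\eta). \tag{13}$$

Let $v\ge0$ be the average of $V_hV_h^\top$ with respect to $\phi(h/\eta)\,dh/\eta$. Put
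$$M=\int\big(\psi^2(p-A)-v\big)\,dt,\qquad A_1=\psi^2p-v-M\phi .$$
By (12), $M\ge-C_m\epsilon I$, which gives (i). By (13), $M=O_m(q\eta)$, and (ii) follows.

Finally, write $V_h=g_1-\rho\,\tau_hg_2$, with $g_1=\psi F-\rho\Sigma(\psi Z)$ and $g_2=(1-\Sigma)(\psi Z)$. Then
$$v=g_1g_1^\top-\rho\big(g_1(Tg_2)^\top+(Tg_2)g_1^\top\big)+\rho^2\,T(g_2g_2^\top).$$
Every factor satisfies bounds of the form (iii), so (iii) follows from the Leibniz rule. ∎

**Theorem 3.** There are absolute constants $C,c$, and for each $m$ a constant $C_m$, such that every $m\times m$ NI function $G\in H^\infty$ satisfies, for all $r\ge1$,
$$e_n^{\rm NI}(G)\le C\,e_r(G)\qquad\text{whenever }n\ge C_m\,r\log^c(r+2).$$

*Proof.* Since $e_r$ is nonincreasing in $r$, we may assume that $r$ is large in terms of $m$. Symmetrizing an approximant at most doubles its order and does not increase its error. After scaling, it therefore suffices to start from a nonconstant symmetric $R$ of order at most $2r$ with $\|G-R\|_\infty=1$, and to find an NI approximant with error at most $C$. Put $f=u_R$ and $u=u_{G-R}$. Then $f+u\ge0$, $f\ge-I$ and $\|u\|_{**}\le C$.

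*Step 1: shortening the support of $u$.* The entries of $Q=(f+2I)^{-1}$ are rational of degree $O(r)$ and bounded by $1$ for $\omega>0$. Let $\mathcal Z$ be the set of moduli of the $O_m(r)$ points at which a nonconstant entry equals $2$, $3$ or $\infty$.

Consider a component $(\alpha,\beta)$ of $(0,\infty)\setminus\mathcal Z$ with $\beta/\alpha\ge\epsilon^{-3}$. By Lemma 2,
$$2Q=\Pi+O_m(\zeta),\qquad \zeta=\alpha/|\omega|+|\omega|/\beta ,$$
for a constant real symmetric $\Pi$. For the two infinite components, $\Pi=I$. For the others, evaluate the identity $Q(\omega)+Q(-\omega)=4Q(\omega)Q(-\omega)$ at $\omega=\sqrt{\alpha\beta}$. This gives $\Pi^2=\Pi+O_m(\sqrt{\alpha/\beta})$. Since $\sqrt{\alpha/\beta}\le\zeta$, we may take $\Pi$ to be an orthogonal projection.

From $Q(f+u)Q\ge0$ and $QfQ=Q-2Q^2$ we get $\Pi u\Pi\ge-C_m\zeta I$. On $I_0=[\alpha/\epsilon,\epsilon\beta]$, both $\zeta$ and its integral are at most $2\epsilon$.

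Let $\chi$ vanish off $I_0$ and equal $\min\{1,\operatorname{dist}(t,\partial I_0)\}$ on $I_0$. Let $\phi_0$ be a translate of $\phi$, supported where $\chi=1$ and within distance $2$ of a finite endpoint of $I_0$. Replace $u$ by
$$(1-\chi)u+\phi_0\int\chi u\,dt .$$
The integral has norm at most $C$. It converges on the infinite components because $f+u\ge0$ and $f$ is integrable.

On $I_0$ the new $u$ satisfies $\|u\|\le C$ and $\Pi u\Pi\ge-C_m\epsilon I$. There, each eigenvalue of $f$ is either $O_m(\epsilon)$ or at least $1/(C_m\epsilon)$, and the spectral projection of the small ones is $\Pi+O_m(\epsilon)$. Taking a Schur complement shows that $f+u\ge-C_m\epsilon I$.

Make this replacement in every such component. Each replacement preserves the integral over its component, so by Lemma 1(iii) we still have $\|u\|_{**}\le C$. The support of $u$ is now covered by $O_m(r\log r)$ unit intervals.

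Divide $f$ and $u$ by an absolute constant, to be restored at the end, so that $\|u\|_\infty\le1/2$. With a suitable $C_m$, the matrices
$$p=\big((f+2I)^{-1}+\epsilon I\big)^{-1},\qquad A=\big((2I-u-C_m\epsilon I)^{-1}+\epsilon I\big)^{-1}$$
satisfy
$$I/2\le p\le I/\epsilon,\qquad 0\le A\le p\le f+2I,\qquad A=2I-u+O_m(\epsilon). \tag{14}$$

*Step 2: a partition of the axis.* For each ordering of the indices, Gaussian elimination gives $p=LDL^\top$, with $D$ diagonal and $L$ a row permutation of a unit triangular matrix. All entries are rational in $\omega$, of degree $O_m(r)$. For $\omega>0$ the diagonal entries of $D$ lie in $[1/2,1/\epsilon]$, and diagonal pivoting gives an ordering for which $|L_{ij}(\omega)|\le1$.

Let $\mathcal Z'$ be the set of complex $t$ with $|\operatorname{Im}t|\le1$ such that, for some ordering, one of the following happens at $\omega=e^t$: a nonconstant entry of $L$ equals $2$, $3$ or $\infty$, or a nonconstant entry of $D$ equals $0$, $-1$ or $\infty$. This set has $O_m(r)$ points. Put
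$$d(t)=\max\big\{\epsilon,\ \min\{1,\operatorname{dist}(t,\mathcal Z')\}\big\}.$$

Let $t_0$ be real with $\operatorname{dist}(t_0,\mathcal Z')\ge\epsilon$, and use the pivoted ordering at $t_0$. Apply (4) to the entries of $L$, $D$ and $D^{-1}$. On $|t-t_0|\le d(t_0)/2$ we find that $L$ and $L^{-1}$ are $O_m(1)$ and that $\big|\log|D_{ii}|\big|\le C\log r$. Consequently $\log D_{ii}$ varies by at most $C$ on $|t-t_0|\le d(t_0)/\log r$. On this smaller disc, $F=LD^{1/2}$ is analytic and $\|F(t)F(t')^{-1}\|\le C_m$.

Since $d$ is $1$-Lipschitz, there is a partition of unity $\sum_J\psi_J^2=1$ of the following kind. Each $\psi_J$ is a cut-off rescaled to an interval $J$. The length $|J|$ lies between $cd/\log r$ and $d/(10\log r)$, with $d$ evaluated at the centre of $J$. The intervals $3J$ have bounded overlap.

Keep only the intervals that meet the support of $u$. The integral of $1/d$ over a unit neighbourhood of this support is $O_m(r\log r)$, so $O_m(r\log^2r)$ intervals remain. Call $J$ *good* if its centre is at distance at least $\epsilon$ from $\mathcal Z'$. The triples of the other intervals lie in a set $\Omega$ that is a union of $O_m(r)$ intervals of length $4\epsilon$.

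*Step 3: smoothing.* Let $T_J$ be the operator $T$ rescaled to $J$. If $J$ is good, apply Lemma 6 after rescaling and put $u_J=2\psi_J^2I-A_1$. Otherwise put $u_J=T_J(\psi_J^2u)$. Let $\tilde u=\sum_Ju_J$.

By (14) and Lemma 6(i), $\psi_J^2f+u_J\ge-C_m\epsilon I$ for good $J$. For the other $J$ the same expression is at least $-2I$. Where the retained $\psi_J^2$ do not sum to $1$, we have $u=0$ and hence $f\ge-C_m\epsilon I$. Therefore
$$f+\tilde u\ge-(C_m\epsilon+C\,1_\Omega)I. \tag{15}$$

We claim that $\|\tilde u\|_{**}\le C$. Boundedness follows from Lemma 6(ii) and the bounded overlap. Integrals over intervals are bounded because $\int(u_J-\psi_J^2u)\,dt=O_m(\epsilon|J|)$. To estimate $\mathcal H\tilde u$, write
$$\tilde u=u+\sum_J(T_J-1)(\psi_J^2u)+g .$$
By Lemma 6, $\|g\|_\infty\le1/\log r$ and $\|g'\|_\infty\le r^C$. Splitting the singular integral at distance $r^{-C}$ gives $\|\mathcal Hg\|_\infty\le C$.

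The operator $T_J$ commutes with $\mathcal H$. At a point $t$, the boundedly many terms with $t\in3J$ therefore contribute at most $C$, by Lemma 1(iii). Each other term contributes at most $C\eta|J|^2/\operatorname{dist}(t,J)^2$. Since $r^{-4}\le|J|\le1$, these contributions sum to at most $C\eta\log r$. This proves the claim.

*Step 4: rational approximation.* Each $u_J$ is the loss of
$$E_J(s)=\frac1\pi\int_0^\infty u_J(\omega)\Big(\frac1{\omega+is}+\frac1{\omega-is}\Big)d\omega .$$
Let $\log\omega_J$ be the centre of $J$. Map the half-plane onto the unit disc so that $\omega_J(|J|+i)$ goes to $0$. This turns $u_J$, extended by zero to $\omega\le0$, into a function on the circle with derivative bounds of the form in Lemma 6(iii). Its $k$-th Fourier coefficient is therefore at most $r^Ce^{-c\sqrt{\eta|k|}}$.

Truncate the Taylor series of the first Cauchy integral at degree $C\eta^{-1}\log^2r$, and use the conjugate approximation for the second. This approximates $E_J$ within $\epsilon^2$ by a symmetric stable rational function. Summing over $J$ and using Lemma 1(i), we obtain a symmetric stable rational $E_1$ of order $O_m(r\log^cr)$ such that
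$$\|E_1\|_\infty\le C,\qquad \|u_{E_1}-\tilde u\|_\infty\le\epsilon .$$

*Step 5: restoring the sign condition.* Let $W_\Omega$ be given by Lemma 3 and put $X=W_\Omega/(1+W_\Omega)$. Then $\|X\|_\infty\le1$, $\operatorname{Re}X\ge0$, and $\operatorname{Re}X\ge1/3$ on $\Omega$. Let $w$ be the sum of $\lambda_a$ over the powers of $2$ within a factor $2$ of $\Omega$, so that $w\ge c$ on $\Omega$. Lemma 1 gives $\|w\operatorname{Re}X\|_*\le C$, and
$$\int w\operatorname{Re}X\,dt=\frac\pi2\sum_aX(a)\le2\int_\Omega w\,dt\le C .$$
Thus $w\operatorname{Re}X$ is the loss of a stable rational scalar function $E_2$ of order $O_m(r)$ with $\|E_2\|_\infty\le C$.

By (15), for a suitable $C$ the function $R_1=R+E_1+CE_2I$ satisfies $u_{R_1}\ge-C_m\epsilon I$. Its order is $O_m(r\log^cr)$. Since $\epsilon=r^{-3}$, Lemma 5 provides $N$ of comparable order, with $\|N\|_\infty\le1$, such that $R_1+N$ is NI. This is the required approximant. ∎

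**Remark 3.** If $G$ vanishes at infinity, subtracting $\hat G(\infty)$ makes any of the approximants $\hat G$ strictly proper and at most doubles the error. Then $s\hat G(s)$ is symmetric and positive real [7, Theorem 2], so it is realized by a passive reciprocal network [3]. In mechanical terms, the reduced model is again a system of springs, dampers, inerters and levers.

## 3 The Discrete-Time Case

Discrete-time NI functions were introduced in [7].

**Definition 3.** A real $m\times m$ function $G$, analytic in $|z|>1$, is *discrete negative imaginary* (D-NI) if $i[G(z)-G(z)^*]$ is positive semidefinite for $\operatorname{Im}z>0$, zero for $\operatorname{Im}z=0$, and negative semidefinite for $\operatorname{Im}z<0$.

Define $e_r$ and $e_r^{\rm NI}$ as before, using the supremum norm on $|z|>1$ and proper real rational approximants with poles in $|z|<1$.

**Theorem 4.** Theorems 1, 2 and 3 hold, with the same constants, for D-NI functions bounded in $|z|>1$. The DC gain condition in Theorem 2 becomes $\hat G(1)=G(1)$.

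*Proof.* The map $z=(1+s)/(1-s)$ takes the right half-plane onto the exterior of the unit disc, including infinity. It preserves the sign of the imaginary part and takes $0$ to $1$. Composition with it is therefore an isometry from the bounded D-NI functions onto the bounded NI functions. It also preserves the McMillan degree and the Hankel singular values [10]. ∎

## Concluding remarks

Preserving the negative imaginary property costs only a constant factor in accuracy. The price in order is a constant factor for scalar systems and at most a power of a logarithm for multivariable systems of fixed size. In particular, a bounded NI function is a uniform limit of stable rational NI functions exactly when it is continuous on the extended imaginary axis. For scalar functions and any $\alpha>0$, the rates $e_r=O(r^{-\alpha})$ and $e_r^{\rm NI}=O(r^{-\alpha})$ are equivalent.

The constants in Theorems 1 and 3 have not been optimized, and Theorem 2 is the result suited to computation. We do not know whether the logarithm in Theorem 3 can be removed. Non-symmetric systems, which fall outside Definition 1, have not been treated.
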